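\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\htr}[1]{\widehat{h}^{#1}_{\mathrm{tr}}}

\begin{document}

\title{Holomorphic Morse Integrals and the Discontinuity of Transcendental Asymptotic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold of dimension $n$. Demailly's $q$-th transcendental asymptotic cohomology function assigns to a real Bott--Chern $(1,1)$-class the infimum of the Morse integrals of index $q$ of its smooth representatives. It is shown that this function need not be continuous, for any $n\geq 3$ and $0<q<n$: it can be positive at one point of a line and vanish on the rest of the line. The basic example is a non-K\"ahler threefold, the quotient of an open subset of a toric manifold by an infinite cyclic group. The proof rests on an explicit multivalued solution of a real Monge--Amp\`ere equation of mixed signature.
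\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$ and let $u$ be a smooth closed real $(1,1)$-form on $X$. Denote by $X(u,q)$ the open set where $u$ has index $q$, that is, $q$ negative and $n-q$ positive eigenvalues. If $u$ is the Chern form of a hermitian holomorphic line bundle $L$, then Demailly's weak holomorphic Morse inequalities state that
\begin{equation}\label{weak}
\dim H^{q}(X,L^{k})\leq \frac{k^{n}}{n!}\int_{X(u,q)}(-1)^{q}u^{n}+o(k^{n})
\end{equation}
(see \cite{d1}, or \cite{be} for a proof using Bergman kernels). Any smooth representative of the Bott--Chern class $c_1(L)$ may be used in the right hand side. The best bound of this kind makes sense for every class $\alpha\in H^{1,1}_{BC}(X,\R)$, and Demailly \cite{d2,d3} proposed
\begin{equation}\label{def}
\htr{q}(X,\alpha):=\inf_{u\in\alpha}\int_{X(u,q)}(-1)^{q}u^{n}
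\end{equation}
as a transcendental substitute for the asymptotic cohomology of a line bundle. The function $\htr{q}$ is homogeneous of degree $n$. It is also upper semicontinuous, since the integral depends continuously on $u$. This leaves the question whether it is continuous.

Several known results point towards continuity. On a projective variety, K\"uronya \cite{ku} showed that the functions $\limsup n!\,k^{-n}\dim H^q(X,L^k)$, on which \eqref{def} is modelled, extend to locally Lipschitz functions on the real N\'eron--Severi space. Demailly \cite{d3} extended the Lipschitz estimate to the span of the divisor classes of any compact complex manifold. He also identified K\"uronya's functions with \eqref{def} on projective surfaces and, for $q=0$, on all projective manifolds. On a compact K\"ahler manifold it follows from Tosatti's recent work \cite{to} that $\htr{0}$ is the volume (see \cite[Corollary 0.5]{lmmq}), and the volume is continuous by a theorem of Boucksom \cite{bo}. We will show that the answer is nevertheless negative, in every intermediate degree, as soon as $n\geq3$.

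\subsection{Statement of the main result}

\begin{thm}\label{main}
There are a compact complex threefold $X$, a holomorphic line bundle $L$ over $X$ and a class $\gamma\in H^{1,1}_{BC}(X,\R)$, represented by a $d$-exact form, such that
\[
\htr{2}(X,c_1(L))>0,\qquad \htr{2}(X,c_1(L)+t\gamma)=0\quad\text{for all real }t\neq0.
\]
\end{thm}

Taking products gives the other dimensions and degrees.

\begin{cor}\label{all}
Let $n\geq3$ and $0<q<n$. There are a compact complex manifold of dimension $n$ and a line in its real Bott--Chern group $H^{1,1}_{BC}$ on which $\htr{q}$ is non-zero at exactly one point. In particular, $\htr{q}$ is not continuous.
\end{cor}

The example also shows that the Andreotti--Grauert vanishing theorem \cite{ag} does not pass to limits, even asymptotically.

\begin{thm}\label{nef}
Let $X$ and $L$ be the threefold and the line bundle constructed for Theorem \ref{main}, and fix a hermitian metric on $X$. For every $\epsilon>0$ there is a smooth metric on $L$ whose Chern form has, at each point, at most one eigenvalue smaller than $-\epsilon$. However,
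\[
\liminf_{k} k^{-3}\dim H^{1}(X,L^{-k})>0 .
\]
\end{thm}

On a projective threefold the first property would make $c_1(L)$ a limit of rational classes represented by forms with two positive eigenvalues. The results of \cite{ag} and \cite{ku} would then give $\dim H^1(X,L^{-k})=o(k^3)$.

\begin{rem}
No claim is made about K\"ahler manifolds, or about the extreme degrees $q=0$ and $q=n$, where Demailly conjectures that $\htr{q}$ is given by the volume.
\end{rem}

\begin{notation}
We write $dd^c=\frac{i}{\pi}\partial\db$, and $\nabla^2f$ for the real Hessian of a function on $\R^3$. The letters $C$ and $\delta$ denote positive constants that may change from line to line.
\end{notation}

\subsection{A sketch of the proof}

The manifold $X$ is built on the pattern of the Inoue--Hirzebruch surfaces \cite{in} and their higher dimensional versions due to Tsuchihashi \cite{ts} and Sankaran \cite{sa}. A dense open subset of $X$ is a bundle of real three-tori over $\Omega/\Gamma$, where $\Omega$ is the complement of a line in $\R^3$ and $\Gamma$ is a cyclic subgroup of $SL_3(\Z)$. A torus invariant metric on $L$ is given by a function $f$ on $\Omega$. Its Morse integrals count the critical points of $f-m$, integrated over the linear forms $m$ modulo $\Gamma$.

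The point is that $\Omega$ is not simply connected. For an open set of forms $m$, a circle around the deleted line forces two critical points, of indices $1$ and $2$. We turn this into a lower bound for the cohomology (section \ref{sec:lower}), and \eqref{weak} then gives a lower bound for the Morse integrals of \emph{all} metrics, invariant or not.

Adding $t\gamma$ to the class allows $f$ to be multivalued, with period $2\pi t$ along the circle. As in Novikov's Morse theory for closed one-forms \cite{no}, the two critical points are then no longer forced. The problem is to cancel them for all $m$ at once. This is done by solving an ordinary differential equation (section \ref{sec:model}). In section \ref{sec:upper} the solution is modified near infinity, so that it extends smoothly to $X$, at the cost of a Morse integral of index $2$ of size $O(|t|)$. Finally, a dilation of $\Omega$ rescales $t$ and leaves the Morse integrals unchanged, so that their infimum must be zero.

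\section{The threefold $X$ and the classes $\alpha$ and $\gamma$}\label{sec:X}

Let $A\in SL_3(\Z)$ be the companion matrix of $\lambda^3+\lambda-1$ and let $\Gamma$ be the group it generates. The eigenvalues of $A$ are two non-real numbers $\mu,\overline{\mu}$ and $|\mu|^{-2}=0.68\ldots$ Choose linear coordinates $x=(v,w)\in\R\times\C$ on $\R^3$ such that
\[
A(v,w)=(|\mu|^{-2}v,\mu w).
\]
The word \emph{rational} will refer to the lattice $\Z^3$ and the word \emph{invariant} to $\Gamma$. Put
\[
s=v|w|^2,\qquad r=s^{1/3},\qquad \Omega=\{w\neq0\},\qquad \cC=\{s\neq0\}.
\]
The real function $r$ is invariant, homogeneous of degree one and smooth on $\cC$. Since $A$ multiplies $|w|/|v|$ by $|\mu|^3$, the group $\Gamma$ acts freely, properly and cocompactly on the space of rays in $\cC$. On any compact set of such rays $|r|$ is comparable to $|x|$. Let
\[
\psi_0=2r\ \text{ on }\{s>0\},\qquad \psi_0=r\ \text{ on }\{s<0\}.
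\]
We first approximate $\psi_0$ by a piecewise linear function. In the next lemma closures and boundaries are taken in $\cC$.

\begin{lem}\label{roofs}
There is a family $(U_i,p_i,\ell_i)_{i\in I}$, consisting of finitely many $\Gamma$-orbits, where $U_i$ is an open cone over a relatively compact set of rays in $\cC$ and $p_i,\ell_i$ are rational linear forms, such that the following holds for $\psi_i:=p_i-|\ell_i|$.
\begin{enumerate}
\item[(a)] $\psi_i<\psi_0$ on $\partial U_i$, and $\psi_i<\psi_0+|r|/4$ on $\overline{U_i}$.
\item[(b)] Every $x\in\cC$ lies in some $U_i$ with $\psi_i(x)>\psi_0(x)$.
\item[(c)] At every point of $\overline{U_i}$, the space $\ker\ell_i\cap\ker dr$ is a line on which $\nabla^2r$ is positive.
\item[(d)] If $\ker\ell_i\neq\ker\ell_j$, then $\ell_i$, $\ell_j$ and $p_i-p_j$ have no common zero in $\overline{U_i}\cap\overline{U_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
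Fix $x_0=(v,w)\in\cC$. The second derivatives of $r$ in the directions $(v,0)$ and $(0,iw)$ are $-\frac29r$ and $\frac23r$. Hence $\nabla^2r(\eta,\eta)>0$ at $x_0$ for some vector $\eta$. By homogeneity $x_0$ lies in the kernel of $\nabla^2r$, while $dr(x_0)=r\neq0$. So, after adding a multiple of $x_0$ to $\eta$, we may assume that $dr(\eta)=0$.

Let $\ell$ be a linear form whose kernel is spanned by $x_0$ and $\eta$, and let $p$ be the differential of $\psi_0$ at $x_0$. Take a thin circular cone $U$ around $x_0$. Then $\overline U$ is disjoint from its other translates, (c) holds, $p<\psi_0+|r|/4$ on $\overline U$, and, by Taylor's formula, $p<\psi_0$ on $\ker\ell\cap\partial U$. Multiplying $\ell$ by a large constant gives (a). Since $p(x_0)=\psi_0(x_0)$ and $\ell(x_0)=0$, a small change of $p$ makes $p-|\ell|>\psi_0$ at $x_0$. By cocompactness, the translates of finitely many such triples satisfy (a), (b) and (c).

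These three conditions survive small perturbations of the finitely many pairs $(p,\ell)$. First make the forms $\ell$ rational. Modulo $\Gamma$, condition (d) then involves finitely many pairs $i,j$, with $i$ and $j$ in different orbits, and for each pair it asks that $p_i-p_j$ does not vanish on a given line. This excludes finitely many hyperplanes in the space of the forms $p$, so we can choose these to be rational as well.
\end{proof}

Define an invariant function on $\cC$ by $\psi(x)=\max\{\psi_i(x):i\in I,\ x\in U_i\}$. Then
\begin{equation}\label{psi}
\psi_0<\psi<\psi_0+|r|/4 .
\end{equation}
The maximum at $x$ is attained only by indices $i$ for which $x$ lies in the closed cone $K_i:=\overline{U_i}\cap\{\psi_i\geq\psi_0\}\subset U_i$. Recall that a cone is \emph{smooth} if it is generated by part of a basis of $\Z^3$.

\begin{lem}\label{fan}
There is an invariant fan $\Sigma$ of smooth cones, finite modulo $\Gamma$ and with support $\cC\cup\{0\}$, such that every $\sigma\in\Sigma$ has the following properties, where $I_\sigma:=\{i:\sigma\cap K_i\neq\emptyset\}$.
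\begin{enumerate}
\item[(i)] The oscillation of $\log(|v|/|w|)$ on $\sigma\setminus\{0\}$ is less than $1/20$.
\item[(ii)] $\sigma\setminus\{0\}\subset U_i$ for all $i\in I_\sigma$.
\item[(iii)] No difference of two of the forms $p_i\pm\ell_i$, $i\in I_\sigma$, changes sign on $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a convex rational polyhedral cone $P$ with $\{|w|\leq v\}\subset P\subset\{|w|\leq|\mu|v\}$. Then $P\setminus\{0\}$ lies in the interior of $AP$, and the translates of the shell between $\partial P$ and $A\partial P$ tile $\{s>0\}$. The shell meets finitely many $K_i$. Cutting it by finitely many rational planes, including those of the faces of $P$ and $AP$, gives a finite fan with the properties (i)--(iii). These properties are inherited by subdivisions and translates.

Subdivide the two-dimensional cones of $\partial P$ and $A\partial P$ into smooth cones, in such a way that the two subdivisions correspond under $A$. Then subdivide each three-dimensional cone by joining its subdivided boundary to an interior rational ray. Every finite fan has a smooth refinement in which its smooth cones are left undivided \cite[Theorem 11.1.9]{cls}. The translates of such a refinement fit together. The same construction with $-P$ takes care of $\{s<0\}$.
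\end{proof}

On a three-dimensional cone $\sigma$ we have $\psi=\max_{i\in I_\sigma}\psi_i$. By (iii) this is one of the linear forms $p_i\pm\ell_i$, which we denote by $\psi_\sigma$.

Let $Y$ be the toric manifold of $\Sigma$ (see \cite{oda} for infinite fans). It contains the torus $T=\C^3/2\pi i\Z^3$, with coordinate $\zeta=x+iy$, and the complement $D=Y\setminus T$ is a locally finite union of divisors $D_e$, indexed by the primitive generators $e$ of the rays of $\Sigma$. A three-dimensional cone $\sigma$ with generators $e_1,e_2,e_3$ and dual basis $m_1,m_2,m_3$ gives a chart $\C^3$ with coordinates $z_j=\exp(-\langle m_j,\zeta\rangle)$, in which $D_{e_j}=\{z_j=0\}$. The points of $T$ in the closed unit polydisc are those with $x\in\sigma$. The following observation will be used repeatedly:
\begin{equation}\label{near}
\parbox{0.85\textwidth}{\emph{when $\zeta$ tends to a point of $D$ in the chart of $\sigma$, the point $x$ tends to infinity and stays at a bounded distance from $\sigma$.}}
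\end{equation}
In particular $|s|\to\infty$ at $D$. Hence the subset $\{w=0\}$ of $T$ is closed in $Y$. We let $\widetilde X$ be its complement.

\begin{lem}\label{compact}
Let $\tau=|w|^3/(1+|s|)$. A subset of $\Omega$ has relatively compact preimage in $\widetilde X$ if and only if $\log\tau$ is bounded on it. Moreover, $X:=\widetilde X/\Gamma$ is a compact complex threefold.
\end{lem}

\begin{proof}
The function $\log\tau$ is continuous on $\Omega$, and it is bounded near each point of $D$ by \eqref{near}. Conversely, suppose that it is bounded on $E\subset\Omega$. Then $E\cap\{|s|\leq1\}$ is relatively compact in $\Omega$. On $E\cap\{|s|\geq1\}$ we have $\tau\leq|w|/|v|\leq2\tau$, so this set is covered by finitely many cones of $\Sigma$. Its preimage lies in finitely many closed polydiscs, and the closure of the preimage misses $\{w=0\}$. This proves the first statement.

Since $\tau\circ A=|\mu|^3\tau$ and $\widetilde X\setminus D$ is dense, a relatively compact open set meets only finitely many of its translates. So the action is properly discontinuous, and it is free because $\Gamma$ has no torsion. The closure of the preimage of $\{1\leq\tau\leq|\mu|^3\}$ is compact. The union of its translates is closed and dense, hence equal to $\widetilde X$.
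\end{proof}

Choose an integer $N>0$ such that all the numbers $N\psi(e)$ are integers. The invariant divisor $\sum_eN\psi(e)D_e$ defines a line bundle $L$ over $X$. We put
\[
\alpha=c_1(L)/N\in H^{1,1}_{BC}(X,\R).
\]
Call a function \emph{admissible} at a point of a chart if, near this point, it is a smooth function of those $|z_j|$ which do not vanish at the point. By a \emph{weight} we mean a smooth invariant function $f$ on $\Omega$ such that $f-\psi_\sigma$ extends admissibly to the points of $D$ in the chart of $\sigma$, for every $\sigma$. Since $\psi_\sigma=-\sum\psi(e_j)\log|z_j|$, the function $\exp(-Nf)$ is then the norm of the canonical meromorphic section of $L$ for a smooth metric. Thus $dd^cf$ extends to a smooth form on $X$ in the class $\alpha$.

Next, let $\theta=\arg w$. It is multivalued on $\Omega$, and $d\theta$ is invariant.

\begin{lem}
There is a smooth invariant function $\varphi$ on $\Omega$, vanishing for $|s|\leq2$, such that near each point of $D$ the function $\vartheta:=\theta-\varphi$ has a branch that extends admissibly.
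\end{lem}

\begin{proof}
Since $w$ does not vanish on $\sigma\setminus\{0\}$, it maps this set into an open half-plane. By \eqref{near}, $d\theta$ therefore has a primitive near each point of $D$. Choose a locally finite invariant family of such local primitives $\theta_a$, with admissible cut-off functions $\chi_a$ which depend only on $x$, are supported in the domain of $\theta_a$ and in $\{|s|>2\}\cup D$, and satisfy $\sum\chi_a=1$ near $D$. The $\chi_a$ are obtained in the usual way from products of functions of the $|z_j|$ that are constant near $|z_j|=0$. Put $\varphi=\sum\chi_a\theta_a$. Near $D$ we get $\vartheta=\sum\chi_a(\theta-\theta_a)$, where the differences $\theta-\theta_a$ are locally constant.
\end{proof}

Hence $d\vartheta$ and $d^c\vartheta$ are smooth one-forms on $X$. We let $\gamma$ be the Bott--Chern class of the $d$-exact form $dd^c\vartheta$.

If $f$ is a weight and $F=f+t\vartheta$, then $u=dd^cF$ lies in $\alpha+t\gamma$. Outside $D$ we have $u=\frac{i}{4\pi}\sum F_{x_jx_k}\,d\zeta_j\wedge d\overline{\zeta}_k$. So $u$ and $\nabla^2F$ have the same signature, and
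\begin{equation}\label{real}
\int_{X(u,q)}(-1)^qu^3=3!\int_{\{\nabla^2F\text{ has index }q\}/\Gamma}|\det\nabla^2F|\,dx ,
\end{equation}
in the standard coordinates of $\R^3$.

\begin{lem}\label{scale}
Let $f$ be a weight, $t\in\R$ and $\lambda>0$. The class $\alpha+\lambda t\gamma$ contains a smooth form whose Morse integrals \eqref{real} are the same as those of $dd^c(f+t\vartheta)$.
\end{lem}

\begin{proof}
The dilation $x\mapsto x/\lambda$ commutes with $\Gamma$ and preserves $\theta$. In a chart it is given by $|z_j|\mapsto|z_j|^{1/\lambda}$, so it also preserves admissibility. Hence
\[
f'(x)=\lambda f(x/\lambda)+\lambda t\bigl(\varphi(x)-\varphi(x/\lambda)\bigr)
\]
is a weight, the last bracket being equal to $\vartheta(x/\lambda)-\vartheta(x)$. With $F=f+t\vartheta$ we have $(f'+\lambda t\vartheta)(x)=\lambda F(x/\lambda)$, whose Hessian is $\lambda^{-1}(\nabla^2F)(x/\lambda)$. Now change variables in \eqref{real}.
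\end{proof}

\section{The lower bound for the class $\alpha$}\label{sec:lower}

We construct cohomology classes one character of the torus at a time, as in Demazure's description of the cohomology of toric varieties (see \cite{oda}, and \cite{hkp} for its asymptotic version). Let $Q$ be the bounded open convex set of linear forms
\[
(v,w)\mapsto-av+\mathrm{Re}(\overline{b}w),\qquad 0.4<a<0.5,\quad |b|<0.1 .
\]
Composition with $A$ multiplies $a$ by $|\mu|^{-2}<0.8$, so the $\Gamma$-translates of $Q$ are pairwise disjoint.

\begin{prop}\label{lower}
For every $k\geq1$ we have $\dim H^1(X,L^{-k})\geq\#(kNQ\cap\Z^3)$.
\end{prop}

\begin{proof}
Write $v_\pm=\max(\pm v,0)$ and
\[
\nu=\frac{1+v_-+v_+/27}{|w|},\qquad \nu_\infty=\frac{v_-+v_+/27}{|w|}.
\]
By \eqref{near}, the limit values of $\log\nu$ at a point of $D$ in the chart of $\sigma$ are values of $\log\nu_\infty$ on $\sigma$. By Lemma \ref{fan}(i) these lie in an interval of length less than $1/20$. Therefore the sets $\{\log\nu\geq1/20\}$ and $\{\log\nu\leq-1/20\}$ have disjoint closures in $\widetilde X$. Let $\chi$ be a smooth function on $\widetilde X$ that equals $1$ on the first set and $0$ on the second. After averaging over the compact torus, $\chi$ is independent of $y$. The support of $d\chi$ lies in the closure $S$ of $\{|\log\nu|\leq1/20\}$. On the latter set $|w|$ is comparable to $1+|v|$, so $S$ is compact by Lemma \ref{compact}.

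Fix $m\in kNQ\cap\Z^3$ and put $\Delta_m=\psi+m/(kN)$. We identify sections of $L^{-k}$ with functions outside $D$. The character $\exp\langle m,\zeta\rangle$ has order $-\langle m,e\rangle$ along $D_e$, so it is a holomorphic section of $L^{-k}$ along $D_e$ if and only if $\Delta_m(e)\leq0$.

Suppose that $D_e$ meets $S$. Then $|\log\nu_\infty(e)|\leq1/10$, so $e$ is a positive multiple of a vector with $|w|=1$ and $v=-\lambda$ or $v=27\lambda$, where $0.9<\lambda<1.11$. At this vector \eqref{psi} gives, in the two cases,
\[
\Delta_m<-\tfrac34\lambda^{1/3}+0.5\lambda+0.1<0,\qquad
\Delta_m<\tfrac{27}{4}\lambda^{1/3}-10.8\lambda+0.1<0 .
\]
Hence $\exp\langle m,\zeta\rangle\,\db\chi$ is a smooth, compactly supported, $\db$-closed form on $\widetilde X$ with values in $L^{-k}$. The sum of its $\Gamma$-translates defines a $\db$-closed form $\omega_m$ on $X$.

It remains to show that the classes of the $\omega_m$ are linearly independent. Assume that $\sum c_m\omega_m=\db\xi$, where $\xi$ is a smooth section of $L^{-k}$ over $X$. Consider the Fourier coefficient
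\[
\xi_m(x)=(2\pi)^{-3}\int\xi(x+iy)\exp(-\langle m,x+iy\rangle)\,dy,\qquad x\in\Omega .
\]
Since the translates of $Q$ are disjoint, the character $m$ occurs exactly once in $\sum c_m\omega_m$. This gives $d\xi_m=c_m\,d\chi$, and as $\Omega$ is connected, $\xi_m-c_m\chi$ is constant.

Along any ray in $\cC$ we have $|\xi|\leq C\exp(-kN\psi)$ near infinity, and so $|\xi_m|\leq C\exp(-kN\Delta_m)$. By \eqref{psi},
\[
\Delta_m(1,1)>2-0.5-0.1>0,\qquad \Delta_m(-27,1)>-3+10.8-0.1>0 .
\]
Thus $\xi_m$ tends to zero along the rays through $(1,1)$ and $(-27,1)$. On the first ray $\nu$ tends to $1/27$, so that $\chi=0$ far out. On the second $\nu$ tends to $27$, so that $\chi=1$ far out. It follows that $c_m=0$.
\end{proof}

\begin{cor}\label{positive}
We have $\liminf k^{-3}\dim H^1(X,L^{-k})>0$ and $\htr{2}(X,\alpha)>0$.
\end{cor}

\begin{proof}
The number of lattice points in the proposition is asymptotic to $k^3N^3\mathrm{vol}(Q)$. If $u\in\alpha$ is smooth, then $-Nu$ is a Chern form of $L^{-1}$, and $X(-Nu,1)=X(u,2)$. Hence \eqref{weak} gives $\int_{X(u,2)}u^3\geq3!\,\mathrm{vol}(Q)$.
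\end{proof}

\section{The model case}\label{sec:model}

In this section we work on $\Omega$, with multivalued functions of the form $g(s)+t\theta$. Their Monge--Amp\`ere operator is a total derivative.

\begin{lem}\label{det}
In the coordinates $(v,\mathrm{Re}\,w,\mathrm{Im}\,w)$,
\[
\det\nabla^2\bigl(g(s)+t\theta\bigr)=-\frac{d}{ds}\bigl(4s^2g'^{\,3}+t^2g'\bigr).
\]
\end{lem}

\begin{proof}
The maps $(v,w)\mapsto(|\lambda|^{-2}v,\lambda w)$, $\lambda\in\C^*$, have determinant one and preserve $s$ and $d\theta$. So it is enough to compute at $(v,w)=(s,1)$, where the Hessian is
\begin{equation}\label{hess}
\begin{pmatrix}
g''&2sg''+2g'&0\\
2sg''+2g'&4s^2g''+2sg'&-t\\
0&-t&2sg'
\end{pmatrix}.
\end{equation}
Its determinant is $2sg'(-6sg'g''-4g'^{\,2})-t^2g''$, as claimed.
\end{proof}

If $t=0$ and $g$ is smooth, then $4s^2g'^{\,3}+t^2g'$ has to vanish at $s=0$. If $t\neq0$ there is no such constraint, and this is the source of the discontinuity.

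Fix a smooth function $c:\R\to(1,2)$ with $c'>0$, such that $c(s)=1-s^{-1/3}$ for $s\leq-27$ and $c(s)=2-s^{-1/3}$ for $s\geq27$. Define $g_t$ by
\begin{equation}\label{ode}
4s^2g_t'^{\,3}+t^2g_t'=\tfrac{4}{27}c(s)^3,\qquad g_t(0)=0 .
\end{equation}
For $(s,t)\neq(0,0)$ the cubic equation has a unique real root $g_t'(s)$. It is positive and simple, hence smooth in $(s,t)$. Moreover $g_t'\leq g_0'=\frac13c(s)|s|^{-2/3}$, which is integrable near $s=0$. Thus $g_t$ is smooth on $\R$ when $t\neq0$, and
\begin{equation}\label{conv}
g_t\to g_0\ \text{ in }C^\infty_{\mathrm{loc}}(\R\setminus\{0\})\ \text{ as }t\to0 .
\end{equation}
We regard $g_t$ as a function on $\Omega$. Since $dg_0/dr=c$, on each of the sets $\{\pm r\geq3\}$ we have
\begin{equation}\label{far}
g_0=\psi_0-\log|r|+\mathrm{const},\qquad \nabla^2g_0=c\,\nabla^2r+r^{-2}dr\otimes dr .
\end{equation}

\begin{prop}\label{model}
If $t\neq0$, then $\nabla^2(g_t+t\theta)$ has index $1$ on all of $\Omega$. The Hessian $\nabla^2g_0$ has index $1$ on $\cC$.
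\end{prop}

\begin{proof}
By Lemma \ref{det} and \eqref{ode} the determinant is negative in both cases, so the index is $1$ or $3$. If $t\neq0$ the index is constant on the connected set $\Omega$. It is not $3$, since the matrix \eqref{hess} has a zero on the diagonal when $s=0$. The case $t=0$ follows by \eqref{conv}.
\end{proof}

We will also need to locate some planes on which $\nabla^2g_0$ is positive.

\begin{lem}\label{plane}
There is a constant $R$ such that, for all $i\in I$, the form $\nabla^2g_0$ is positive definite on $\ker\ell_i$ at every point $x\in U_i$ with $|\ell_i(x)|\leq1$ and $|r|\geq R$.
\end{lem}

\begin{proof}
By invariance we may fix $i$. Choose a vector $x'$ with $\ell_i(x')=\ell_i(x)$ and $|x'|\leq C$. All derivatives below are taken at $x$. We have $dr(x-x')=r+O(1)$, which is non-zero when $|r|$ is large. Hence any vector in $\ker\ell_i$ can be written as $\xi=a(x-x')+\eta$ with $a\in\R$ and $\eta\in\ker\ell_i\cap\ker dr$. The form $\nabla^2r$ is homogeneous of degree $-1$ and has $x$ in its kernel. So Lemma \ref{roofs}(c) gives
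\[
\nabla^2r(\xi,\xi)=\nabla^2r(\eta-ax',\eta-ax')\geq\frac{\delta|\eta|^2-Ca^2}{|r|}.
\]
Furthermore, $r^{-2}dr(\xi)^2\geq a^2/2$ for large $|r|$. The lemma now follows from \eqref{far}, since $1<c<2$.
\end{proof}

\section{The Morse integrals of the classes $\alpha+t\gamma$}\label{sec:upper}

The model functions are not weights, because $\psi_0$ is not piecewise linear. The first step is to correct $g_0$ near $D$ without creating a second negative eigenvalue.

We use the regularized maximum
\[
M(t_1,\ldots,t_p)=\int\max_j(t_j+h_j)\prod_j\rho(h_j)\,dh ,
\]
where $\rho$ is a smooth even probability density supported in $[-\frac12,\frac12]$. It is smooth, convex, symmetric and non-decreasing in each variable, and it commutes with the addition of a common constant to all variables. An argument which is smaller than $\max_jt_j-1$ can be deleted without changing its value \cite[Lemma I.5.18]{d4}.

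\begin{prop}\label{glue}
There is a smooth invariant function $f_0$ on $\cC$ such that
\begin{enumerate}
\item[(i)] $f_0=g_0$ where $0<|s|\leq3$;
\item[(ii)] $\nabla^2f_0$ has at most one negative eigenvalue at each point;
\item[(iii)] $f_0-\psi_\sigma$ extends admissibly to the points of $D$ in the chart of $\sigma$, for every $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa$ be a smooth convex function on $\R$ with $\kappa(h)=|h|$ for $|h|\geq1$. Then $|h|\leq\kappa(h)\leq\max(1,|h|)$. For a large constant $B$, put
\[
F_i=p_i-\kappa(\ell_i)-B\ \text{ on }U_i,\qquad f_0(x)=M\bigl(g_0(x),(F_i(x))_{i:\,x\in U_i}\bigr).
\]
Call one of the arguments \emph{active} at $x$ if it is within distance $1$ of the largest one. By \eqref{far},
\begin{equation}\label{compare}
F_i-g_0\leq\psi_i-\psi_0+\log(2+|r|)+C-B\quad\text{on }U_i ,
\end{equation}
with $C$ independent of $i$ and $B$. By Lemma \ref{roofs}(a) we have $\psi_i-\psi_0\leq-\delta|r|$ on a conic neighbourhood of $\partial U_i$. So $F_i$ is inactive there if $B$ is large. As the family $(U_i)$ is locally finite in $\cC$, this shows that $f_0$ is smooth.

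By Lemma \ref{roofs}(d) and invariance, there is $\delta>0$ such that
\begin{equation}\label{separate}
|\ell_i|+|\ell_j|+|p_i-p_j|\geq\delta|r|\ \text{ on }U_i\cap U_j,\quad\text{whenever }\ker\ell_i\neq\ker\ell_j .
\end{equation}
Increase the constant $R$ of Lemma \ref{plane} so that $R>\max(2,4/\delta)$. By \eqref{compare} and Lemma \ref{roofs}(a), we can fix $B$ so large that no $F_i$ is active where $|r|\leq R$. This gives (i).

To prove (ii), note that by the convexity and monotonicity of $M$, the form $\nabla^2f_0$ is bounded from below by a convex combination of the Hessians of the active arguments. So it is enough to find, at each point $x$, a plane on which all these Hessians are semipositive. We have $\nabla^2F_i=-\kappa''(\ell_i)\,\ell_i\otimes\ell_i$, which vanishes if $|\ell_i(x)|\geq1$. If this inequality holds for all active $F_i$, take any plane on which $\nabla^2g_0$ is positive; there is one by Proposition \ref{model}. Otherwise some active $F_i$ has $|\ell_i(x)|<1$, and then $|r|>R$. Take the plane $\ker\ell_i$, on which $\nabla^2g_0$ is positive by Lemma \ref{plane}. If $F_j$ is also active and $|\ell_j(x)|<1$, then $|p_i-p_j|\leq2$ at $x$, so \eqref{separate} forces $\ker\ell_j=\ker\ell_i$. Hence the Hessian of every active $F_j$ vanishes on this plane.

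To prove (iii), fix a point of $D$ in the chart of $\sigma$ and work in a small neighbourhood of it. By \eqref{near} and Lemma \ref{fan}(ii), all the $F_i$ with $i\in I_\sigma$ are defined there, and
\begin{equation}\label{top}
\max_{i\in I_\sigma}F_i=\psi_\sigma+O(1)\geq\psi_0+\delta|r| .
\end{equation}
On the other hand, $g_0\leq\psi_0+C$ by \eqref{far}. If $i\notin I_\sigma$ then $x\notin K_i$, so that $F_i<\psi_0$ wherever it is defined. Thus only the $F_i$ with $i\in I_\sigma$ can be active.

For $i\in I_\sigma$, Lemma \ref{fan}(iii) shows that each of the linear forms $\ell_i$ and $p_i\pm\ell_i-\psi_\sigma$ equals $\sum a_j\log|z_j|$, with all $a_j\geq0$ or all $a_j\leq0$. At the chosen point such a function is either admissible or tends to $+\infty$ or $-\infty$. If $\ell_i$ is admissible, then $F_i-(p_i+\ell_i)$ is admissible. If $\ell_i$ tends to $\pm\infty$, then $F_i=p_i\mp\ell_i-B$ near the point. In both cases $F_i-\psi_\sigma$, which is bounded from above, is either admissible or tends to $-\infty$. In the latter event $F_i$ is inactive, by \eqref{top}. So $f_0-\psi_\sigma$ is a regularized maximum of admissible functions, and is therefore admissible.
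\end{proof}

Fix a hermitian metric on $X$ and write $\lambda_1(u)\leq\lambda_2(u)\leq\lambda_3(u)$ for the eigenvalues of a real $(1,1)$-form $u$. Let $\beta$ be a smooth function of $s$ which is supported in $(-2,2)$ and equals $1$ on $[-1,1]$. For $t\neq0$ the function
\[
f_t=\beta g_t+(1-\beta)f_0
\]
is a weight. We put $u_t=dd^c(f_t+t\vartheta)\in\alpha+t\gamma$.

\begin{prop}\label{upper}
There is a constant $C$ such that, for all sufficiently small $t\neq0$,
\[
\lambda_2(u_t)\geq-C|t|\ \text{ on }X,\qquad \int_{X(u_t,2)}u_t^3\leq C|t| .
\]
\end{prop}

\begin{proof}
Recall that $\vartheta=\theta$ for $|s|\leq2$. Where $|s|\leq1$, the form $u_t$ has index $1$ by Proposition \ref{model}. On the compact subset $\{1\leq|s|\leq2\}$ of $X$ it converges uniformly to $dd^cg_0$, by \eqref{conv} and Proposition \ref{glue}(i). So for small $t$ it has index $1$ there too.

Let $Z$ be the complement of $\{|s|<2\}$ in $X$, a compact set containing the image of $D$. On $Z$ we have
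\[
u_t=dd^cf_0+t\,dd^c\vartheta ,
\]
where the forms $dd^cf_0$ and $dd^c\vartheta$ are smooth near $Z$ and independent of $t$. By Proposition \ref{glue}(ii) and continuity, $\lambda_2(dd^cf_0)\geq0$ on $Z$. This proves the first inequality. It also shows that $X(u_t,2)\subset Z$, and that on $X(u_t,2)$ one eigenvalue lies in $[-C|t|,0]$ while the other two are bounded independently of $t$. The second inequality follows.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Since $c_1(L)=N\alpha$ and $\htr{2}$ is homogeneous, we may replace $c_1(L)$ by $\alpha$. The positivity of $\htr{2}(X,\alpha)$ is Corollary \ref{positive}. Let $t_0\neq0$ and let $t$ be small and of the same sign as $t_0$. Lemma \ref{scale}, with $\lambda=t_0/t$, and Proposition \ref{upper} give
\[
0\leq\htr{2}(X,\alpha+t_0\gamma)\leq\int_{X(u_t,2)}u_t^3\leq C|t| .
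\]
Letting $t$ tend to zero finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
The form $N\,dd^cf_t=N(u_t-t\,dd^c\vartheta)$ is the Chern form of a smooth metric on $L$. By Proposition \ref{upper} its second eigenvalue is at least $-C|t|$ everywhere. The statement about $H^1$ is contained in Corollary \ref{positive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Assume first that $2\leq q\leq n-1$. Let $E$ be the exterior tensor product, over $(\mathbb{P}^1)^{n-3}$, of $q-2$ copies of $\mathcal{O}(-1)$ and $n-1-q$ copies of $\mathcal{O}(1)$. It has a Chern form $\eta$ of constant index $q-2$. Put $X'=X\times(\mathbb{P}^1)^{n-3}$ and $L'=L\boxtimes E$, and omit pull-backs from the notation.

For a form $u$ on $X$, the form $u+\eta$ has index $q$ exactly over $X(u,2)$, and its Morse integral of index $q$ is a fixed multiple of $\int_{X(u,2)}u^3$. Hence $\htr{q}(X',c_1(L')+t\gamma)=0$ for $t\neq0$. On the other hand, by the K\"unneth formula $H^{n-q}(X',L'^{\,-k})$ contains
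\[
H^1(X,L^{-k})\otimes H^{n-1-q}\bigl((\mathbb{P}^1)^{n-3},E^{-k}\bigr),
\]
whose dimension is at least $\delta k^n$ for large $k$. Since $X'(-u,n-q)=X'(u,q)$ for every form $u$ on $X'$, the inequality \eqref{weak} gives $\htr{q}(X',c_1(L'))>0$.

Finally, $\htr{1}(X',-\alpha')=\htr{n-1}(X',\alpha')$ for every class $\alpha'$, so the case $q=1$ follows from the case $q=n-1$.
\end{proof}

\end{document}
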